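# Thick subcategories of 0-Auslander extriangulated categories and universal localisations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Børve and Kaipel classified the thick subcategories of a Hom-finite 0-Auslander extriangulated category that are generated by a presilting object and contain the projective-injectives. We classify all thick subcategories, in terms of universal localisations and without Hom-finiteness or an enhancement. We extend their bijection to all functorially finite wide subcategories whose simple objects are stable for a common weight. This also disproves a conjecture of Marks and Šťovíček. We show that their bijection reaches every thick subcategory containing the projective-injectives exactly when the associated algebra is E-finite. For E-tame algebras, finite-dimensional modules detect every finitely generated thick subcategory of this kind.

## 1. Introduction

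### Notation

Modules are right modules. For a ring Γ put $\mathcal K_\Gamma=K^{[-1,0]}(\operatorname{proj}\Gamma)$. Its objects are maps $x\colon P_1\to P_0$ of finitely generated projectives. For a module $M$, put
$$x_M=\operatorname{Hom}(x,M)\colon \operatorname{Hom}(P_0,M)\to\operatorname{Hom}(P_1,M),$$
and write $x\perp M$ if $x_M$ is bijective.

The *universal localisation* $\Gamma\to\Gamma_\Sigma$ at a set Σ of such maps is the initial ring homomorphism making them invertible [S1, Thm. 4.1]. It is a ring epimorphism, and its modules are the Γ-modules $M$ with $x\perp M$ for all $x\in\Sigma$. We consider universal localisations up to isomorphism under Γ and order them by factorisation.

A subcategory of an extriangulated category is *thick* if it contains 0, is closed under summands, and has the two-out-of-three property for conflations. Given a projective object $T$, a *presentation* of $X$ is an inflation $x\colon P_1\to P_0$ in $\operatorname{add}T$ with cone $X$. We regard $x$ as a map of projective $\operatorname{End}(T)$-modules, and write $X\perp M$ if $x\perp M$.

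The setting of [BK] is the following.

**(S)** $\mathcal C$ is a Hom-finite Krull–Schmidt 0-Auslander extriangulated category over a field $k$, with basic projective silting object $T$ and maximal basic projective-injective object $N$. We put $\Lambda=\operatorname{End}(T)/[N]$.

In (S), every object has a presentation, and every object of $\operatorname{add}T$ has an inflation into $\operatorname{add}N$. There is a Galois connection with the category of finite-dimensional Λ-modules:
$$\mathcal W(\mathcal X)=\{M\in\operatorname{mod}\Lambda : X\perp M\ \ \forall X\in\mathcal X\},\qquad \mathcal T(\mathcal Y)=\{X\in\mathcal C: X\perp M\ \ \forall M\in\mathcal Y\}.$$

For $x\in\mathcal K_\Lambda$ put $[x]=[P_0]-[P_1]\in K_0(\operatorname{proj}\Lambda)$. For $\theta=[P_0]-[P_1]$ put $\theta(M)=\dim\operatorname{Hom}(P_0,M)-\dim\operatorname{Hom}(P_1,M)$. A module $M$ is *θ-semistable* if $\theta(M)=0$ and $\theta\le0$ on its submodules. The *θ-stable* modules are the simple objects of this abelian category.

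Following [DF, AI], Λ is *E-finite* if every θ is the class of a presilting object of $\mathcal K_\Lambda$. Equivalently, its $\mathbf g$-vector fan contains every lattice point. For $k$ algebraically closed, Λ is *E-tame* if every θ is the class of objects $y,z$ with $\mathbb E(y,z)=0$. All tame algebras are E-tame; see [PY, AI].

### Previous results

The result we improve is the following.

**Theorem (Børve–Kaipel [BK]).** *In (S), $\mathcal W$ and $\mathcal T$ are inverse bijections between the subcategories $\operatorname{thick}(U\oplus N)$ with $U$ presilting and the τ-perpendicular subcategories of $\operatorname{mod}\Lambda$.*

It extends Garcia's bijection between thick subcategories of $\mathcal K_\Lambda$ with enough injectives and left finite wide subcategories [G1]. The other closest results are these.

- Garcia [G2] proved that all thick subcategories of $\mathcal K_\Lambda$ are generated by presilting objects when Λ is τ-tilting finite.
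- Universal localisations were classified for hereditary rings in [S2, KŠ], and for representation-finite and τ-tilting finite algebras in [MŠ, AMV].
- For a set of monomorphisms, Neeman [N2] identified the torsion modules of projective dimension at most one with the thick closure of the cokernels. This is an exact-category precursor of Theorem A(1).
- Marks and Šťovíček [MŠ, §4] proved that left finite wide subcategories come from universal localisations. They conjectured that all functorially finite wide subcategories do.
- Mousavand and Paquette [MP] proved that an algebra over an algebraically closed field that is not E-finite has an infinite family of stable modules of one dimension.

### New results

**Theorem A.** *Let $\mathcal C$ be an essentially small, idempotent complete extriangulated category with a projective object $T$ such that every object has a presentation. Put $\Gamma=\operatorname{End}(T)$. For a thick subcategory $\mathcal H$, let $\Gamma_{\mathcal H}$ be the universal localisation at the presentations of its objects.*

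1. *An object lies in $\mathcal H$ if and only if its presentation becomes invertible over $\Gamma_{\mathcal H}$. The map $\mathcal H\mapsto\Gamma_{\mathcal H}$ is a poset isomorphism from all thick subcategories of $\mathcal C$ onto the universal localisations of Γ at sets of inflations.*
2. *For every ring Γ, the thick subcategories of $\mathcal K_\Gamma$ correspond bijectively to all universal localisations of Γ.*
3. *In (S), the thick subcategories containing $N$ correspond bijectively to all universal localisations of Λ.*

In the remaining theorems we assume (S), let $\mathcal H$ range over the thick subcategories containing $N$, and write $\Lambda_{\mathcal H}=\Gamma_{\mathcal H}$.

**Theorem B.** *The maps $\mathcal W$ and $\mathcal T$ are inverse bijections between*

- *the $\mathcal H$ with $\dim_k\Lambda_{\mathcal H}<\infty$, and*
- *the functorially finite wide subcategories of $\operatorname{mod}\Lambda$ whose simple objects are all θ-stable for one $\theta\in K_0(\operatorname{proj}\Lambda)$.*

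This contains the Børve–Kaipel bijection and is strictly larger (Example 4.2). The stability condition cannot be dropped, so the conjecture of [MŠ] is false (Example 4.1).

**Theorem C.** *Over any field, the following are equivalent.*

1. *Every $\mathcal H$ is generated by a presilting object.*
2. *Every universal localisation of Λ is finite-dimensional.*
3. *$\mathcal T\mathcal W(\mathcal H)=\mathcal H$ for every $\mathcal H$.*
4. *$\mathcal W(\mathcal H)\neq0$ for every $\mathcal H\ne\mathcal C$.*
5. *Λ is E-finite.*

We do not decide Demonet's conjecture that E-finite algebras are τ-tilting finite, and we do not use it.

**Theorem D.** *Let $k$ be algebraically closed. Then Λ is E-tame if and only if $\Lambda_x$ has Gelfand–Kirillov dimension at most one for every $x\in\mathcal K_\Lambda$. In that case:*

1. *$\mathcal T\mathcal W(X)=\operatorname{thick}(X\oplus N)$ for every object $X$, presilting or not.*
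2. *Let Ω be an algebraic closure of $k(t)$. For every $\mathcal H$ and every $X\notin\mathcal H$, there is $M\in\operatorname{mod}(\Lambda\otimes_k\Omega)$ with $\mathcal H\perp M$ and $X\not\perp M$.*

Statement (1) fails for general algebras (Example 4.2).

## 2. Proof of Theorem A

**Proposition 2.1.** *Let $\mathcal R\subseteq\mathcal K_\Gamma$ be closed under isomorphisms and extensions, and assume:*

$(*)$ *if $x\to z\to y\to x[1]$ is a triangle with $x,y\in\mathcal K_\Gamma$ and $z\in\mathcal R$, then $x\in\mathcal R$.*

*Let $\mathcal S$ be a thick subcategory of the extriangulated category $\mathcal R$. If $x\in\mathcal R$ becomes invertible over $\Gamma_{\mathcal S}$, then $x\in\mathcal S$.*

*Proof.* **Step 1.** Let $y\in\mathcal K_\Gamma$ and $Z\in D(\operatorname{Mod}\Gamma)$. For projective $P$ we have $\operatorname{Hom}(P,Z[i])=\operatorname{Hom}(P,H^iZ)$. Hence $\operatorname{Hom}(y,Z[i])=0$ for all $i$ if and only if $y\perp H^iZ$ for all $i$.

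If this holds for every $y\in\mathcal S$, then each $H^iZ$ is a $\Gamma_{\mathcal S}$-module, so it also holds for $x$. By Bousfield localisation, $x$ lies in the localising subcategory generated by $\mathcal S$. Since $x$ is compact, it lies in the thick triangulated subcategory of $K^b(\operatorname{proj}\Gamma)$ generated by $\mathcal S$ [N1, Thm. 2.1].

**Step 2.** Write $\mathcal X*\mathcal Y$ for the class of objects $e$ in a triangle $a\to e\to b\to a[1]$ with $a\in\mathcal X$ and $b\in\mathcal Y$. We have $\mathcal S*\mathcal S=\mathcal S$. For $i<j$ we have $\operatorname{Hom}(\mathcal S[i],\mathcal S[j+1])=0$, and therefore $\mathcal S[j]*\mathcal S[i]\subseteq\mathcal S[i]*\mathcal S[j]$. Put
$$\mathcal D^-=\bigcup_{n\ge0}\mathcal S[-n]*\dots*\mathcal S,\qquad \mathcal D^+=\bigcup_{n\ge0}\mathcal S*\dots*\mathcal S[n].$$
Then $\mathcal D=\mathcal D^-*\mathcal D^+[1]$ is a triangulated subcategory. By Step 1, $x\oplus x'\in\mathcal D$ for some $x'$. The cone of the endomorphism $0\oplus1$ of this object is $x[1]\oplus x$. Thus there is a triangle
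$$b\to a\xrightarrow{(f,g)}x[1]\oplus x\to b[1],\qquad a\in\mathcal D^-,\ b\in\mathcal D^+.\tag{2.1}$$

**Step 3.** Let $K^{\ge-1}$ and $K^{\le0}$ consist of the perfect complexes isomorphic to complexes of projectives in the indicated degrees. Both are closed under extensions, and their intersection is $\mathcal K_\Gamma$. Also $\mathcal D^-\subseteq K^{\ge-1}$ and $\mathcal D^+\subseteq K^{\le0}$. We show by induction on $n$ that
$$\mathcal D^-\cap K^{\le0}\subseteq\mathcal S,\qquad \mathcal D^+\cap\mathcal R\subseteq\mathcal S.\tag{2.2}$$

Let $c\in(\mathcal S[-n]*\dots*\mathcal S)\cap K^{\le0}$ with $n\geq1$. There is a triangle $c\to s\to c'\to c[1]$ with $s\in\mathcal S$ and $c'\in\mathcal S[1-n]*\dots*\mathcal S$. As $c'\in s*c[1]\subseteq K^{\le0}$, induction gives $c'\in\mathcal S$. Since $c\in\mathcal K_\Gamma$, condition $(*)$ gives $c\in\mathcal R$. Hence $c\in\mathcal S$.

Now let $c\in(\mathcal S*\dots*\mathcal S[n])\cap\mathcal R$ with $n\ge1$. There is a triangle $c'\to s\to c\to c'[1]$ with $s\in\mathcal S$ and $c'\in\mathcal S*\dots*\mathcal S[n-1]$. As $c'\in c[-1]*s\subseteq K^{\ge-1}$, we have $c'\in\mathcal K_\Gamma$, so $c'\in\mathcal R$ by $(*)$. Induction gives $c'\in\mathcal S$, and hence $c\in\mathcal S$.

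**Step 4.** In (2.1) we have $a\in K^{\le0}$, so $a\in\mathcal S$. Let $e$ and $e'$ be the cocones of $f$ and $g$. There are triangles
$$x\to e\to a\to x[1],\qquad b\to e\to x\to b[1],\qquad b\to e\oplus e'\to a\to b[1].$$
The last two come from the octahedral axiom, applied to $f=\mathrm{pr}\circ(f,g)$ and to $(f,g)=(f\oplus g)\circ\Delta$, where Δ is the diagonal of $a$.

The first triangle gives $e\in\mathcal R$. The second gives $b\in K^{\ge-1}$, so $b\in\mathcal K_\Gamma$. Then $b\in\mathcal R$ by $(*)$, and $b\in\mathcal S$ by (2.2). The third triangle now gives $e\oplus e'\in\mathcal S$, so $e\in\mathcal S$. Finally, the first gives $x\in\mathcal S$. ∎

*Proof of Theorem A.* Identify $\operatorname{add}T$ with $\operatorname{proj}\Gamma$. Since $\mathcal C$ is idempotent complete, it satisfies the following condition [K, Prop. C]:

(WIC) if $gf$ is an inflation, then so is $f$.

In particular, $x$ is an inflation if and only if $x\oplus1$ is.

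Let $x\colon P_1\to P_0$ and $x'\colon Q_1\to Q_0$ present the same object. By [NP, Prop. 3.15] there are conflations $P_1\to E\to Q_0$ and $Q_1\to E\to P_0$ whose cross composites are $x$ and $x'$. Both split. The map $P_1\oplus Q_1\to E$ is therefore isomorphic to both $x\oplus1$ and $x'\oplus1$. So invertibility over a Γ-ring does not depend on the presentation. The same argument shows that the cocone of any deflation with source in $\operatorname{add}T$ lies in $\operatorname{add}T$.

For a ring homomorphism $\Gamma\to R$, let $\mathcal H_R$ consist of the objects whose presentations become invertible over $R$. It is closed under summands. Given a conflation $X\to Z\to Y$ and a presentation $z$ of $Z$, axiom (ET4)$^{\rm op}$ gives a factorisation $z=yx$ in which $x$ presents $X$ and $y$ presents $Y$. Hence $\mathcal H_R$ is thick.

Let $\mathcal R\subseteq\mathcal K_\Gamma$ consist of the maps that are inflations in $\mathcal C$, and write $c(x)$ for the cone in $\mathcal C$. Homotopy equivalent two-term complexes become isomorphic after adding identity maps. So $\mathcal R$ is closed under isomorphism in $\mathcal K_\Gamma$, and $c(x)$ depends only on the isomorphism class of $x$.

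In a triangle $x\to z\to y\to x[1]$ with $x,y\in\mathcal K_\Gamma$, we may take
$$z=\begin{pmatrix}x&w\\0&y\end{pmatrix}=\begin{pmatrix}1&0\\0&y\end{pmatrix}\begin{pmatrix}1&w\\0&1\end{pmatrix}\begin{pmatrix}x&0\\0&1\end{pmatrix}.$$
Thus (WIC) gives $(*)$. If $x,y\in\mathcal R$, then (ET4) gives $z\in\mathcal R$ and a conflation $c(x)\to c(z)\to c(y)$.

For thick $\mathcal H$, the class $\{x\in\mathcal R:c(x)\in\mathcal H\}$ is therefore thick in $\mathcal R$. Proposition 2.1 gives $\mathcal H_{\Gamma_{\mathcal H}}=\mathcal H$. Conversely, let $R=\Gamma_\Sigma$ with $\Sigma\subseteq\mathcal R$. The presentations of objects of $\mathcal H_R$ include Σ and are invertible over $R$, so $\Gamma_{\mathcal H_R}=R$. Both maps preserve order. This proves (1).

For (2), note that every map between projectives is an inflation in $\mathcal K_\Gamma$.

For (3), note that Λ is the localisation of Γ at $0\to N$. So $\Gamma_{\mathcal H}$ is a universal localisation of Λ whenever $N\in\mathcal H$. Conversely, since Γ is finite-dimensional, any map of projective Λ-modules lifts to some $f\colon P_1\to P_0$ in $\operatorname{add}T$. Choose an inflation $i\colon P_1\to N'$ with $N'\in\operatorname{add}N$. By (WIC), $(f,i)\colon P_1\to P_0\oplus N'$ is an inflation, and it lifts the same map. So every universal localisation of Λ occurs. ∎

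**Reduction to $\mathcal K_\Lambda$.** Assume (S). Parts (2) and (3) identify the thick subcategories of $\mathcal C$ containing $N$ with those of $\mathcal K_\Lambda$, compatibly with $\mathcal W$ and $\mathcal T$. Here $\operatorname{thick}(X\oplus N)$ corresponds to $\operatorname{thick}(x\otimes_\Gamma\Lambda)$.

For presentations $x\colon P_1\to P_0$ and $y\colon Q_1\to Q_0$, the long exact sequences give
$$\mathbb E(X,Y)=\operatorname{Hom}(P_1,Q_0)\big/\big(\operatorname{Hom}(P_0,Q_0)\,x+y\operatorname{Hom}(P_1,Q_1)\big).\tag{2.3}$$
A map from $P_1$ that factors through $\operatorname{add}N$ also factors through $x$, because $N$ is injective. So $X$ is presilting if and only if $x\otimes_\Gamma\Lambda$ is. **From now on we may and do assume $\mathcal C=\mathcal K_\Lambda$.**

## 3. Semistability

Let $K/k$ be a field extension; a subscript $K$ denotes extension of scalars. For $M\in\operatorname{mod}\Lambda_K$ we compute $\theta(M)$ using dimensions over $K$.

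Suppose $x\perp M$ and $M'\subseteq M$. Then $x_{M'}$ is injective, so $[x](M')\le0$, with equality exactly when $x\perp M'$. This gives:

**(3.1)** The modules $M\in\operatorname{mod}\Lambda_K$ with $x\perp M$ form a Serre subcategory of the $[x]$-semistable modules. Such an $M$ is simple over $(\Lambda_x)_K$ if and only if it is $[x]$-stable.

We use two standard results.

**Cramer's rule** [S1, Ch. 4]. For every matrix $c$ over $R=\Lambda_\Sigma$, there is $y\in\mathcal K_\Lambda$ such that the map $y\otimes R$ is isomorphic to the direct sum of $c$ and an isomorphism.

**Noncommutative rank theorem** (Cohn and Amitsur; see [FR, IQS]). Let $\varphi_1,\dots,\varphi_r\in M_n(K)$ satisfy $\dim\sum\varphi_iU\ge\dim U$ for all subspaces $U\subseteq K^n$. Then, for some $m$, $\det(\sum\varphi_i\otimes A_i)$ is a nonzero polynomial in the entries of $m\times m$ matrices $A_i$.

**Lemma 3.1.** *If $\det(\sum\varphi_i\otimes A_i)$ is a nonzero polynomial for some $m$, then $\sum\varphi_i\otimes A_i$ is invertible for some square matrices $A_i$ over $k$, possibly of larger size.*

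*Proof.* Substitute suitable powers of $t$ for the variables, so that the determinant becomes a nonzero $g\in K[t]$. There are infinitely many monic irreducible polynomials in $k[t]$, so one of them is coprime to $g$. Substitute its companion matrix for $t$. ∎

The next lemma is a version of the theorem on determinantal semi-invariants [DW, SV], with control of the ground field.

**Lemma 3.2.** *Let $\theta\in K_0(\operatorname{proj}\Lambda)$ and let $M\in\operatorname{mod}\Lambda_K$ be θ-semistable. Then there is $x\in\mathcal K_\Lambda$ with $[x]\in\mathbb Z_{>0}\theta$ and $x\perp M$.*

*Proof.* Write $\theta=[P_0]-[P_1]$ and choose a basis $v_i$ of $\operatorname{Hom}_\Lambda(P_1,P_0)$. For a $K$-subspace $U\subseteq\operatorname{Hom}(P_0,M)$, let $M'$ be the submodule generated by the images of its elements. Projectivity of $P_1$ gives $\sum Uv_i=\operatorname{Hom}(P_1,M')$. Since $\theta(M')\le0$, this space has dimension at least $\dim\operatorname{Hom}(P_0,M')\ge\dim U$. The rank theorem and Lemma 3.1 now give a suitable $x=\sum v_i\otimes A_i$. ∎

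**Lemma 3.3.** *Every thick $\mathcal H$ contains an object $x_0$ with the following property. Call $x\in\mathcal H$ **good** if $x_0$ is a summand of $x$ and $[x]\in\mathbb Z_{>0}[x_0]$. Then every object of $\mathcal H$ is a summand of a good object.*

*Proof.* Choose $x_1,\dots,x_s\in\mathcal H$ whose classes span the rational span of all classes from $\mathcal H$, and put $x_0=\bigoplus x_i$. For $y\in\mathcal H$, write $d[y]=\sum c_i[x_i]$ with integers $c_i$ and $d\ge1$. For large $m$, the object $y^d\oplus\bigoplus x_i^{m-c_i}$ is good. ∎

By (3.1), the categories $\mathcal W(x)$ with $x$ good are Serre subcategories of the $[x_0]$-semistable modules. So is their intersection $\mathcal W(\mathcal H)$.

## 4. Proof of Theorem B

Suppose $\dim\Lambda_{\mathcal H}<\infty$. Then $\mathcal W(\mathcal H)=\operatorname{mod}\Lambda_{\mathcal H}$ is wide, and it is functorially finite because restriction has both adjoints. Its simple objects are $[x_0]$-stable by the end of Section 3. The category $\mathcal T\mathcal W(\mathcal H)$ consists of the maps invertible over $\Lambda_{\mathcal H}$, so it equals $\mathcal H$ by Theorem A.

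Conversely, let $\mathcal V$ be a functorially finite wide subcategory with θ-stable simple objects. Then $\mathcal V=\operatorname{mod}B$ for a ring epimorphism $\Lambda\to B$ with $B$ finite-dimensional ([I, Thm. 1.6.1]; see also [MŠ, Prop. 4.1]). Put $\mathcal H=\mathcal T(\mathcal V)$. This is the class of maps invertible over $B$, so there is a map $\Lambda_{\mathcal H}\to B$ under Λ. It suffices to construct a map $B\to\Lambda_{\mathcal H}$ under Λ. The two maps are then inverse, because both structure maps are epimorphisms, and so $\mathcal W(\mathcal H)=\mathcal V$.

Apply Lemma 3.2 to the sum of the finitely many simple objects of $\mathcal V$. We obtain $x\in\mathcal H$ with $[x]\in\mathbb Z_{>0}\theta$. The algebra $R=\Lambda_x$ is finitely generated. By (3.1), $\mathcal V$ is a Serre subcategory of the finite-dimensional $R$-modules. Hence the image of $R\to B$ lies in $\mathcal V$. It is thus a $B$-submodule containing 1, and $B=R/I$ for an ideal $I$.

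This ideal is finitely generated as a right ideal. Indeed, let $G$ be a finite-dimensional generating subspace of $R$, and let $F\ni1$ be a finite-dimensional subspace with $R=I+F$. Let $I'$ be the right ideal generated by $I\cap(F+FG)$. Then $I'+F$ is a right ideal containing 1, which forces $I'=I$.

It follows that $R/I^2$ is an extension of finite-dimensional $B$-modules, so it lies in $\mathcal V$. Therefore $I=I^2$. If $a$ is a row of right ideal generators of $I$, then $a(1-c)=0$ for some square matrix $c$ over $I$.

Let $y$ be attached to $1-c$ by Cramer's rule. It is invertible over $B$, so $y\in\mathcal H$. Thus $1-c$ is invertible over $\Lambda_{\mathcal H}$, and $R\to\Lambda_{\mathcal H}$ kills $I$. This gives the required map. ∎

**Example 4.1 (a counterexample to the conjecture of Marks and Šťovíček).** Over any field, let Λ be the gentle algebra
$$0\xrightarrow{\ \gamma\ }1\underset{\beta}{\overset{\alpha}{\rightrightarrows}}2\underset{\beta'}{\overset{\alpha'}{\rightrightarrows}}3,\qquad \gamma\alpha=\alpha\beta'=\beta\alpha'=0,$$
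with paths composed from left to right. Let $P$ and $S$ be the uniserial modules given by the paths $\gamma\beta\beta'$ and $\alpha\alpha'$. Both are bricks, $P$ is projective, and $\operatorname{Hom}(P,S)=0$.

The projective resolution of $S$ shows that $\operatorname{Ext}^*(S,M)$ is the cohomology of
$$M_1\xrightarrow{\beta}M_2\xrightarrow{\alpha'}M_3.$$
Here β is bijective for $M=P$, and $\alpha'$ is bijective for $M=S$. Hence $\operatorname{Hom}(S,P)=0$ and $\operatorname{Ext}^1(S,P\oplus S)=0$. So $\operatorname{add}(P\oplus S)$ is a functorially finite wide subcategory.

However, $\operatorname{rad}P$ has the same dimension vector as $S$. So no weight makes both $P$ and $S$ stable. By Theorem B, the associated ring epimorphism $\Lambda\to M_4(k)\times M_3(k)$ is not a universal localisation.

**Example 4.2.** We use the construction of Neeman, Ranicki and Schofield [NRS]. Let $A$ be an algebra with generators $a_1,\dots,a_r$ and relations of degree at most two. Take the quiver with arrows $u_0,\dots,u_r\colon1\to2$ and $v_0,\dots,v_r\colon2\to3$. Define Λ by the relations $u_iv_0=u_0v_i$ together with those of $A$, rewritten by
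$$1\mapsto u_0v_0,\qquad a_i\mapsto u_iv_0,\qquad a_ia_j\mapsto u_iv_j.$$
Let $x$ be the direct sum of the maps of projectives given by $u_0$ and $v_0$. Inverting them identifies the three vertices, so $\Lambda_x\cong M_3(A)$.

- For $A=k^4$, Theorem B applies to $\operatorname{thick}(x)$, and $\mathcal W(x)$ has four simple objects. A τ-perpendicular subcategory of $\operatorname{mod}\Lambda$ has at most three [J]. So this pair is not covered by [BK].
- Let $A$ be the Leavitt algebra with generators $a_1,a_2,b_1,b_2$ and relations $b_ia_j=\delta_{ij}$ and $a_1b_1+a_2b_2=1$. Its modules are vector spaces $M$ with an isomorphism $M\cong M^2$. So $A\neq0$, but $A$ has no nonzero finite-dimensional module. Hence $\mathcal T\mathcal W(x)=\mathcal K_\Lambda\neq\operatorname{thick}(x)$.

## 5. Growth of universal localisations

**Proposition 5.1.** *Let $x\in\mathcal K_\Lambda$.*

1. *If $[x]$ is the class of a presilting object, then $\dim\Lambda_x<\infty$.*
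2. *If $k$ is algebraically closed and $[x]=[y]=[z]$ with $\mathbb E(y,z)=0$, then $\operatorname{GKdim}\Lambda_x\le1$.*

*Proof.* After adding identity maps, we may assume that all the maps involved lie in one space $V=\operatorname{Hom}(P_1,P_0)$, and that $1_\Lambda$ is a summand of $x$. Put $A=\operatorname{End}P_0$, $B=\operatorname{End}P_1$ and $R=\Lambda_x$. By (2.3), the condition $\mathbb E(y,z)=0$ means $V=Ay+zB$. It is Zariski open.

Fix $n\geq1$ and choose $z_1,\dots,z_n\in V$ with $\mathbb E(z_j,z_i)=0$ for $i<j$. In case (1), take them all equal to a presilting map. In case (2), use the irreducibility of $V^n$. Put $F=k((t))$ and
$$y_i=x+t(z_i-x).$$
For $i<j$ we have $V_F=A_Fy_j+y_iB_F$, because a suitable minor is a polynomial in $t$ that does not vanish at $t=1$.

Work in the $F$-linear category with morphism spaces $\operatorname{Hom}_R(P\otimes R,Q\otimes R)((t))$. There $y_i$ is invertible, and $y_i^{-1}$ is a power series with constant term $x^{-1}$. For $i<j$ we obtain
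$$y_i^{-1}V_F\,y_j^{-1}\subseteq y_i^{-1}A_F+B_F\,y_j^{-1}.$$
Here and below, products of subspaces denote linear spans. Since $AV\subseteq V$, induction on the number of factors gives
$$y_1^{-1}v_1y_2^{-1}\cdots v_{n-1}y_n^{-1}\in\sum_{i=1}^nB_F\,y_i^{-1}A_F\qquad(v_1,\dots,v_{n-1}\in V).\tag{5.1}$$
Put $d=\dim A\cdot\dim B$. The right side has $F$-dimension at most $d$ in case (1), and at most $nd$ in case (2).

Let $L_n$ be the $k$-span of the products $x^{-1}v_1x^{-1}\cdots v_{n-1}x^{-1}$. These are the constant terms of the left side of (5.1). Power series with $k$-linearly independent constant terms are $F$-linearly independent. Hence $\dim_kL_n\le d$ in case (1), and $\dim_kL_n\le nd$ in case (2).

Finally, the subspace $G=\operatorname{Hom}(P_1,\Lambda)\,x^{-1}\operatorname{Hom}(\Lambda,P_0)$ of $R$ contains the image of Λ and the entries of $x^{-1}$. So it generates $R$ and contains 1. Moreover
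$$G^n\subseteq\operatorname{Hom}(P_1,\Lambda)\,L_n\operatorname{Hom}(\Lambda,P_0).$$
Thus $\dim G^n$ is bounded in case (1) and is $O(n)$ in case (2). ∎

Let ν be the Nakayama functor and $D$ the vector space dual. For any map $x$ of projectives and any finite-dimensional module $M$,
$$\ker x_M=\operatorname{Hom}(\operatorname{coker}x,M),\qquad D\operatorname{coker}x_M=\operatorname{Hom}(M,\ker\nu x).\tag{5.2}$$
For presilting $u$, this identifies $\mathcal W(u)$ with the τ-perpendicular category of the corresponding τ-rigid pair. So Proposition 5.1(1) shows that Theorem B contains the Børve–Kaipel bijection.

## 6. Proof of Theorem C

Fix $V=\operatorname{Hom}_\Lambda(P_1,P_0)$ and $\theta=[P_0]-[P_1]$. The first lemma adapts the minimal-image construction of Mousavand and Paquette [MP, Prop. 2.4], which treats the case $y=z$.

**Lemma 6.1.** *Let $y,z\in V_K$ with $\mathbb E(y,z)\ne0$. There are a nonzero $\Lambda_K$-module $Q$ and an object $w\in\mathcal K_\Lambda$ with $w\perp Q$ such that:*

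1. *$Q$ is a quotient of $\operatorname{coker}z$ and a submodule of $\ker\nu y$;*
2. *$z_M$ is injective for every proper submodule $M\subset Q$;*
3. *if $y=z$ or $\theta(Q)\neq0$, then $Q$ is simple over $(\Lambda_w)_K$;*
4. *if $\theta(Q)=0$, then $[w]\in\mathbb Z_{>0}\theta$.*

*Proof.* By (2.3) and (5.2), $D\mathbb E(y,z)=\operatorname{Hom}(\operatorname{coker}z,\ker\nu y)$. Let $Q$ be the image of a nonzero such map of minimal rank.

Let $0\ne M\subsetneq Q$. Minimality and (5.2) show that $z_M$ is injective and $y_{Q/M}$ is surjective. Hence $\theta(M)\le0\le\theta(Q/M)$. If $y=z$, both inequalities are strict, since $y_M$ is not surjective and $z_{Q/M}$ is not injective. If $\theta(Q)\ne0$, at least one is strict.

Put $\eta=(\dim Q)\theta-\theta(Q)[\Lambda]$. Then $\eta(Q)=0$ and
$$\eta(M)=\dim(Q/M)\,\theta(M)-\dim(M)\,\theta(Q/M)\le0.$$
So $Q$ is η-semistable, and it is η-stable in the cases listed in (3). Apply Lemma 3.2 and (3.1). ∎

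For fields $k\subseteq L\subseteq K$ and $x\in V_K$, let $L(x)$ be the field generated over $L$ by the coordinates of $x$. Put
$$\delta(x/L)=\dim V-\operatorname{trdeg}_LL(x).$$
The next lemma is a quantitative form of [MP, Lem. 2.2].

**Lemma 6.2.** *Assume that $L$ is infinite or $K=L(x)$. Let $M\in\operatorname{mod}\Lambda_K$ be defined over $L$.*

1. *If $M$ is a quotient of $\operatorname{coker}x$, then $\dim\operatorname{coker}x_M\le\delta(x/L)$.*
2. *If $M$ is a submodule of $\ker\nu x$, then $\dim\ker x_M\le\delta(x/L)$.*

*Proof.* (1) The surjections form a nonempty open subset of $\ker x_M$. So we can choose a surjection $f\colon (P_0)_K\to M$, defined over $L(x)$, with $fx=0$. By projectivity, $v\mapsto fv$ induces a surjection $V_K\to\operatorname{coker}x_M$.

Every $L$-derivation ∂ of $L(x)$ gives $f\,\partial x=-(\partial f)x$. Here $\partial f$ is a module homomorphism, since $M$ is defined over $L$. So $\partial x$ lies in the kernel of our surjection. The map $\partial\mapsto\partial x$ is injective, and the derivations form a space of dimension at least $\operatorname{trdeg}_LL(x)$. The bound follows.

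(2) Apply (1) over $\Lambda^{\rm op}$ to $\operatorname{Hom}(x,\Lambda_K)$ and $DM$. ∎

*Proof of Theorem C.* The implication (1)⇒(2) follows from Theorem A and Proposition 5.1(1). Theorem B gives (2)⇒(3). Since $\mathcal T(0)=\mathcal C$, (3) implies (4).

**(4)⇒(5).** Let $K=k(V)$ and let $x\in V_K$ be the generic map. Suppose that $\mathbb E(x,x)\neq0$. Take $Q$ and $w$ from Lemma 6.1 with $y=z=x$, and put $R=\Lambda_w$. Then $Q$ is a simple $R_K$-module.

The subcategory $\mathcal H=\{y\in\mathcal K_\Lambda:y\perp Q\}$ is thick and proper, and it contains $w$. By (4), there is $0\ne S\in\mathcal W(\mathcal H)$. Its annihilator $J$ in $R$ has finite codimension.

We claim that $QJ=0$. Otherwise $J_K$ has nonzero image in the simple algebra $R_K/\operatorname{ann}Q$. Then a $K$-linear combination of elements of $J$ acts as the identity on $Q$. By Lemma 3.1, some $n\times n$ matrix $c$ over $J$, with $n\geq 1$, acts bijectively on $Q^n$. The map attached to $c$ by Cramer's rule lies in $\mathcal H$, so $c$ acts bijectively on $S^n$. This is impossible, because $SJ=0$.

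Thus $Q$ is a simple module over $(R/J)_K$. Since $K/k$ is purely transcendental, every finite-dimensional division $k$-algebra remains a division algebra over $K$. Hence $Q$ is defined over $k$. As $\delta(x/k)=0$, Lemma 6.2(1) shows that $x_Q$ is surjective. By (5.2), this contradicts $0\neq Q\subseteq\ker\nu x$.

So the open subvariety $\{y\in V:\mathbb E(y,y)=0\}$ is nonempty. By (2.3), each of its geometric points has an open orbit under the connected group $\operatorname{Aut}P_0\times\operatorname{Aut}P_1$. It is therefore a single geometric orbit. It has a $k$-point, by density if $k$ is infinite and by Lang's theorem if $k$ is finite. That point is a presilting object of class θ.

**(5)⇒(1).** We use two known facts:

- For presilting $u$, the $[u]$-semistable modules form the τ-perpendicular category $\mathcal W(u)$ [Y, BST].
- Serre subcategories of τ-perpendicular categories are τ-perpendicular [BH].

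Given $\mathcal H$, choose $x_0$ as in Lemma 3.3, and a presilting $u$ with $[u]=[x_0]$. For good $x$, the category $\mathcal W(x)$ is one of the finitely many Serre subcategories of $\mathcal W(u)$. Choose a good $x$ for which it is minimal. Then $\mathcal W(x\oplus x')=\mathcal W(x)$ for every good $x'$.

By Proposition 5.1(1), Theorem B applies to both objects, so $\operatorname{thick}(x\oplus x')=\operatorname{thick}(x)$. Hence $\mathcal H=\operatorname{thick}(x)$. Finally, $\mathcal W(x)=\mathcal W(u')$ for some presilting $u'$, and Theorem B gives $\mathcal H=\operatorname{thick}(u')$. ∎

## 7. Proof of Theorem D

Let $k$ be algebraically closed. We use the theorem of Small, Stafford and Warfield [SSW]: a finitely generated algebra $R$ with $\operatorname{GKdim}R\le1$ has a nilpotent ideal $\mathfrak n$ such that $R/\mathfrak n$ is a finite module over its centre $Z$.

By the Artin–Tate lemma, $Z$ is finitely generated. Its Krull dimension is at most one. The Nullstellensatz then gives:

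**(7.1)** For algebraically closed $K\supseteq k$, the simple $R_K$-modules have bounded finite dimension. Each has a central character $\chi\colon Z\to K$ and is defined over the algebraic closure $L\subseteq K$ of $k(\chi(Z))$. Moreover $\operatorname{trdeg}_kL\le1$.

For the assertion about $L$, note that the module is a simple module over the scalar extension to $K$ of the finite-dimensional $L$-algebra $(R/\mathfrak n)\otimes_ZL$.

### Consequences of E-tameness

If Λ is E-tame, Proposition 5.1(2) gives $\operatorname{GKdim}\Lambda_x\le1$ for all $x$.

*Proof of (1).* Let $z\in\mathcal T\mathcal W(x)$ and $R=\Lambda_x$. By (7.1), $z\perp S$ for every simple $R$-module $S$. The cokernel of $z\otimes R$ is finitely generated and has no simple quotient, so it is zero. The kernel is then a finitely generated projective summand with no simple quotient, so it is also zero. Theorem A gives $z\in\operatorname{thick}(x)$. The reverse inclusion holds because $\mathcal T\mathcal W(x)$ is thick. ∎

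*Proof of (2).* Let $z\notin\mathcal H$, and choose $x_0$ as in Lemma 3.3. For every good $x$, part (1) gives a simple $\Lambda_x$-module $S_x$ with $z\not\perp S_x$. By (3.1), these modules are simple over $\Lambda_{x_0}$, so their dimensions are bounded.

The good objects are directed by the relation of being a summand. Take an ultrafilter containing all tails of this directed set, and let $M$ be the ultraproduct of the $S_x$. It is a finite-dimensional $\Lambda_K$-module, where $K$ is the corresponding algebraically closed ultrapower of $k$. Since $\perp$ is a rank condition, $\mathcal H\perp M$ and $z\not\perp M$.

By (3.1), every composition factor $M'$ of $M$ over $(\Lambda_{x_0})_K$ satisfies $x\perp M'$ for all good $x$, and hence $\mathcal H\perp M'$. At least one factor satisfies $z\not\perp M'$. By (7.1), that factor is defined over a field that embeds in Ω over $k$. As $\perp$ is unaffected by field extension, this gives the required $\Lambda_\Omega$-module. ∎

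### The converse

Assume that $\operatorname{GKdim}\Lambda_w\le1$ for all $w$, but that Λ is not E-tame. Choose $V$ and θ as in Section 6 such that $\mathbb E$ vanishes nowhere on $V\times V$. Let $K$ be an algebraic closure of $k(V\times V)$, and let $(y,z)$ be the generic pair. Take $Q$ and $w$ from Lemma 6.1, and put $R=\Lambda_w$. By (5.2), $\ker z_Q\ne0$ and $\operatorname{coker}y_Q\ne0$.

**Case $\theta(Q)\neq0$.** Then $Q$ is simple over $R_K$, so it is defined over a field $L$ as in (7.1). Since $\operatorname{trdeg}_LL(y,z)\ge2\dim V-1$, we have
$$\delta(y/L)+\delta(z/L)\le1.$$

If $\delta(z/L)=0$, then $z_Q$ is surjective by Lemma 6.2(1), so $\theta(Q)\ge1$. This gives $\dim\ker y_Q=\theta(Q)+\dim\operatorname{coker}y_Q\ge2$, contradicting Lemma 6.2(2).

If $\delta(y/L)=0$, then $y_Q$ is injective by Lemma 6.2(2), so $\theta(Q)\le-1$. This gives $\dim\operatorname{coker}z_Q\ge2$, contradicting Lemma 6.2(1).

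**Case $\theta(Q)=0$.** Every proper $R_K$-submodule $M$ of $Q$ has $\theta(M)=0$, so $z_M$ is bijective by Lemma 6.1(2). As $z_Q$ is not surjective, $Q$ is not a sum of such submodules. It therefore has a unique maximal $R_K$-submodule $Q'$.

Put $S=Q/Q'$, and let $S'$ be a simple $R_K$-submodule of $Q$. Let $L$ and $L'$ be their fields of definition from (7.1). We have $\ker z_S\neq0$, $\operatorname{coker}y_{S'}\neq0$ and $\theta(S)=\theta(S')=0$. So $\operatorname{coker}z_S$ and $\ker y_{S'}$ are also nonzero. Lemma 6.2 gives $\delta(z/L)\ge1$ and $\delta(y/L')\ge1$.

Thus $L$ and $L'$ both have transcendence degree one over $k$, with $L$ algebraic over $k(z)$ and $L'$ algebraic over $k(y)$. By the definition of these fields, there are $c,c'\in R$ acting on $S$ and $S'$, respectively, by scalars $s,s'$ that are algebraically independent over $k$.

Choose $q\in Q\setminus Q'$ in the generalised $s$-eigenspace of $c$. Choose a nonzero $K$-linear form λ on $Q$ with $\lambda(mc')=s'\lambda(m)$ for all $m\in Q$. Since $q$ generates $Q$, there is $r\in R$ with $\lambda(qr)\ne0$. Let $a\ge0$ be maximal with $\lambda(q(c-s)^ar)\neq0$, and define the $k$-linear map
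$$\mu\colon R\to K,\qquad \mu(\rho)=\lambda\big(q(c-s)^a\rho\big).$$
Maximality of $a$ gives $\mu(c^irc'^j)=s^is'^j\mu(r)$, and $\mu(r)\neq0$. Hence the elements $c^irc'^j$, for $i,j\ge0$, are linearly independent over $k$. So $\operatorname{GKdim}R\ge2$, a contradiction. ∎
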